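\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{Embeddings of discrete series in minimal principal series}
\author{Claude}
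\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the space of homomorphisms from any discrete series representation of a connected linear semisimple Lie group to any minimal principal series. The answer is the homology of a finite complex constructed from root data, and the same complex gives all higher $\fn$-homology. For $\mathrm{SU}(p,q)$ and several other families, it is a complex of principal ideals in a Bott--Samelson algebra. We then show that every space of homomorphisms between generalized Verma modules in the principal block of a parabolic category $\cO$ of $\mathfrak{sl}_n$ occurs in this problem for $\mathrm{SU}(n,n)$. Some discrete series of $\mathrm{SU}(n,n)$ embeds in a principal series with multiplicity at least $2^{\lfloor n/6\rfloor}$.
\end{abstract}

\keywords{Discrete series; principal series; $\fn$-homology; $K$-orbits; Bott--Samelson varieties}
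\subjclass[2020]{22E46; 22E47; 14M15; 17B10}

\maketitle

\section{Introduction}
\label{S1}

In this paper we determine the minimal principal series which contain a given discrete series representation $\pi$ as a submodule, together with the multiplicities. Casselman's subrepresentation theorem \cite{CM} guarantees one embedding. Finding all of them amounts to computing the homology $H_0(\fn,\pi)$ of the Iwasawa nilradical $\fn$. Characters, and hence Kazhdan--Lusztig--Vogan polynomials, give the alternating sum of the modules $H_i(\fn,\pi)$ \cite{HS}, and the problem is to separate its terms.

Knapp and Wallach \cite{KW} constructed some embeddings for every discrete series, and Baldoni Silva \cite{BS} found all of them in real rank one. Collingwood \cite{Co} classified the modules of regular infinitesimal character which have a unique embedding. Matsuki and Oshima \cite{MO} produced embeddings in arbitrary rank from the orbit structure of flag manifolds. Yamashita \cite{Ya} reduced the problem to differential equations attached to the lowest $K$-type and solved them for $\mathrm{SU}(2,2)$; the split group of type $G_2$ was treated in \cite{YY}. Recently Mili\v{c}i\'c and Romanov \cite{MR} expressed the homology of the nilradical of any Borel subalgebra through direct images of $\mathcal{D}$-modules, and evaluated the result for discrete series when the Borel subalgebra is stable under the Cartan involution. To our knowledge, no formula for the Iwasawa nilradical was available in arbitrary rank.

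Let $G_0$ be a real form of a simply connected complex semisimple group $G$, and assume that $G_0$ has discrete series. The following notation is explained in Section \ref{S2}. A discrete series $\pi=\pi(Q,\lambda)$ is given by a dominant weight $\lambda$ and a closed $K$-orbit $Q$ in the flag variety of $G$. The orbit singles out a subsystem $\Phi_Q$ of compact roots in the root system $\Phi\subset\ft^*$, and its codimension is $c=|\Phi^+\setminus\Phi_Q|$. The relevant principal series $I(w,\tau)$ are indexed by a minimal coset representative $w\in W^L$ and a character $\tau$ of the component group of a minimal parabolic subgroup.

Fix a reduced expression $w=s_1\cdots s_\ell$. Let $\beta_j$ be the simple root of $s_j$, and set $\gamma_j=s_1\cdots s_{j-1}\beta_j$. Consider the $2^\ell$-dimensional graded algebra
\begin{equation}
\label{algebra}
\cA=\CC[\xi_1,\ldots,\xi_\ell]\Big/\Big(\xi_j^2+\sum_{i<j}\langle\gamma_j,\gamma_i^\vee\rangle\,\xi_i\xi_j:\ 1\leq j\leq\ell\Big),\qquad \deg\xi_j=2.
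\end{equation}
The algebra $R=\mathrm{Sym}(\ft^*)$ acts by differentiation on polynomial functions on $\ft^*$. Choose $f_Q\in\mathrm{Sym}^c(\ft^*)$ which maps $\prod_{\alpha\in\Phi^+}\alpha^\vee$ to a nonzero multiple of $\prod_{\alpha\in\Phi^+\cap\Phi_Q}\alpha^\vee$. Let $\kappa\in\cA$ be the image of $f_Q$ under the homomorphism
\begin{equation}
\label{phi}
R\to\cA,\qquad \mu\mapsto-\sum_{i=1}^\ell\langle w\mu,\gamma_i^\vee\rangle\,\xi_i\quad(\mu\in\ft^*).
\end{equation}
For $I\subset\{1,\ldots,\ell\}$ let $\cA_I$ be the ideal generated by $\kappa\prod_{i\in I}\xi_i$. The inclusions between these ideals, taken with alternating signs, form a complex
\[
\cA_\bullet:\qquad\cdots\to\bigoplus_{|I|=2}\cA_I\to\bigoplus_{|I|=1}\cA_I\to\cA_\emptyset\to0.
\]
We write $H_p(\cA_\bullet)^k$ for the part of degree $k$ of its $p$-th homology.

\begin{theorem}
\label{main}
\begin{itemize}
\item[\rm (a)] Every minimal principal series containing $\pi=\pi(Q,\lambda)$ as a submodule is one of the $I(w,\tau)$. For the trivial character,
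\[
\dim\Hom_{\mathfrak{g},K}(\pi,I(w,1))=\sum_{p\geq0}\dim H_p(\cA_\bullet)^{\ell+c+p}.
\]
No other character occurs when the Lie algebra of $G_0$ is $\mathfrak{su}(p,q)$, $\mathfrak{sp}(p,q)$, $\mathfrak{so}^*(2n)$, $\mathfrak{so}(2n,1)$, $\mathfrak{so}(2n,2)$, $\mathfrak{e}_{6(-14)}$, $\mathfrak{e}_{7(-25)}$, or $\mathfrak{f}_{4(-20)}$.
\item[\rm (b)] For every $G_0$ and every $\tau$,
\[
\dim\Hom_{\mathfrak{g},K}(\pi,I(w,\tau))=\sum_{p\geq0}\dim H_p(V_\tau(\BB_\bullet))^{\ell-c-p},
\]
where $V_\tau(\BB_\bullet)$ is the finite-dimensional complex constructed from the root data in Section \ref{S3.2}.
\item[\rm (c)] Let $\Delta,\Delta'$ be generalized Verma modules of $\mathfrak{sl}_n$ with trivial infinitesimal character, induced from the same parabolic subalgebra. There are a discrete series $\pi$ and a minimal principal series $I$ of $\mathrm{SU}(n,n)$ such that
\[
\dim\Hom_{\mathfrak{g},K}(\pi,I)=\dim\Hom_{\mathfrak{sl}_n}(\Delta,\Delta').
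\]
\item[\rm (d)] Some discrete series of $\mathrm{SU}(n,n)$ embeds in a minimal principal series with multiplicity at least $2^{\lfloor n/6\rfloor}$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are the case $i=0$ of Lemma \ref{L1} and Propositions \ref{P1}, \ref{P2}, which compute every $H_i(\fn,\pi)$. Part (c) is Proposition \ref{P3}. It shows that any simpler answer would also classify the homomorphisms between generalized Verma modules in these blocks, a problem which goes back to Lepowsky \cite{Le}. Part (d) is Corollary \ref{C2}.

The proofs concern the intersections of $Q$ with Schubert cells in general position. We compactify these intersections inside Bott--Samelson varieties and apply Deligne's weight spectral sequence. For (a), the theorem of the fixed part identifies the cohomology of the boundary strata with the ideals $\cA_I$. For (b), we use the description of $K$-equivariant semisimple complexes by bimodules, due to Bezrukavnikov--Vilonen \cite{BV} and Larson--Romanov \cite{LR}.

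\subsection*{Organization of the paper}
Section \ref{S2} fixes the notation and translates the problem into geometry. The multiplicity formulas are stated and proved in Section \ref{S3}. Section \ref{S4} is devoted to $\mathrm{SU}(n,n)$, and Section \ref{S5} collects consequences.

Representations are identified with their Harish-Chandra modules, and cohomology has complex coefficients. Lie algebras are denoted by Gothic letters. A subscript $\tau$ indicates an isotypic component, and $[\ell]=\{1,\ldots,\ell\}$.

\section{Notation and preliminary facts}
\label{S2}

\subsection{Principal series}
\label{S2.1}

Let $\theta$ be a Cartan involution of $G_0$, extended holomorphically to $G$. The group $K=G^\theta$ is connected and has the same rank as $G$. Every connected linear semisimple group with discrete series is a quotient of such a $G_0$ by a finite central subgroup, so our results apply to all these groups.

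Let $P_0$ be a minimal parabolic subgroup of $G_0$. Write its complexification as $P=LN$ with $\theta(L)=L$, and set $M=K\cap L$. Choose a $\theta$-stable maximal torus $T\subset L$ and a Borel subgroup $B=TU\subset P$. The roots in $\fu$ are positive, $\rho$ is their half-sum, and $W$ is the Weyl group. Set $S=K\cap T$. The group $M$ is the product of $M^\circ$ and an elementary abelian $2$-group which is central in $L$ \cite[Theorem 7.53]{Kn}. Hence
\[
\Sigma:=S/S^\circ=M/M^\circ=P_0/P_0^\circ
\]
is an elementary abelian $2$-group.

Fix a dominant integral weight $\lambda$ and put $\mu_w=\rho-w(\lambda+\rho)$. Let $W^L$ be the set of $w\in W$ such that $w^{-1}\alpha>0$ for all positive roots $\alpha$ of $L$. For $w\in W^L$ there is an irreducible algebraic $L$-module $\sigma_w$ of lowest weight $\mu_w$. Given a character $\tau$ of $\Sigma$, we set
\[
I(w,\tau)=\mathrm{Ind}_{P_0}^{G_0}(\sigma_w\otimes\tau)\qquad\mbox{(unnormalized induction).}
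\]

\subsection{$K$-orbits and discrete series}
\label{S2.2}

Let $X=G/B$, with base point $o$ and dimension $\nu$, and let $C_w=BwB/B$. For a simple reflection $s$, let $\pr_s$ be the corresponding $\mathbb{P}^1$-fibration of $X$. We use the following standard facts \cite{LV,RS}.
\begin{itemize}
\item[(i)] We have $\mathfrak{g}=\mathfrak{k}+\mathfrak{b}$, so $\cO_{\max}=K\cdot o$ is open. The stabilizer of $o$ in $K$ has component group $\Sigma$, and $\pi_1(\cO_{\max})\to\Sigma$ is surjective. Thus $\tau$ defines an equivariant local system $\cE_\tau$ on $\cO_{\max}$.
\item[(ii)] If an orbit $\cO$ is not closed, then it is a proper open subset of $\pr_s^{-1}\pr_s(\cO)$ for some $s$. The fibers of $\pr_s|_\cO$ are then isomorphic to $\CC$ or $\CC^*$. Each other orbit in $\pr_s^{-1}\pr_s(\cO)$ is closed there and is a finite covering of $\pr_s(\cO)$. If $\cO$ is not open, then it is not open in $\pr_s^{-1}\pr_s(\cO)$ for some $s$.
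\item[(iii)] The fibers of $\pr_{s_\alpha}$ on $\cO_{\max}$ are isomorphic to $\CC^*$ exactly when the simple root $\alpha$ is \emph{real}, i.e., $\theta\alpha=-\alpha$. The monodromy of $\cE_\tau$ on them is then $\tau(\alpha^\vee(-1))$.
\end{itemize}

Fix a maximal torus $T_c\subset K$. A closed orbit $Q$ is a flag variety of $K$, and contains a point $go$ with $gTg^{-1}=T_c$. Conjugation by $g$ identifies the roots of $K$ with a subsystem $\Phi_Q\subset\Phi$. It also gives an embedding
\[
\iota_Q:\Lambda:=\mathrm{Sym}(\ft_c^*)^{W_K}\to R,
\]
where $W_K$ is the Weyl group of $K$.

Let $\mathcal{L}(\mu)=G\times_B\CC_{-\mu}$. We grade $R$ by $\deg\ft^*=2$ and map it to $H^*(X)$ by $\mu\mapsto c_1(\mathcal{L}(\mu))$. This map is surjective. Since $K$ and $G$ have equal rank, so is the map $R\to H^*(Q)$.

The discrete series of $G_0$ are the local cohomology modules
\[
\pi=\pi(Q,\lambda)=H^c_Q(X,\mathcal{L}(\lambda)),
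\]
for $Q$ closed and $\lambda$ dominant integral; see \cite[\S4]{MR}. Under localization and the Riemann--Hilbert correspondence \cite[Chapters 11, 12]{HTT}, the module $\pi$ corresponds to $\CC_Q[\nu-c]$. The Verma module $M_w$ of highest weight $\mu_w-2\rho$ corresponds to $j_{w!}\CC[\ell(w)]$, where $j_w:C_w\to X$ is the inclusion.

\subsection{The varieties $Z_w$}
\label{S2.3}

Set $Z_w=Q\cap C_w$ and $d=\ell(w)-c$. The equality $\mathfrak{g}=\mathfrak{k}+\mathfrak{b}$ makes the intersection transversal. Hence $Z_w$ is a smooth affine $S$-variety, which is empty or of pure dimension $d$. Let $m_i(w,\tau)$ denote the multiplicity of $\sigma_w\otimes\tau$ in $H_i(\fn,\pi)$. The next lemma is essentially \cite[Theorem 2.6]{MR}. We give a proof because we need the action of $S$.

\begin{lemma}
\label{L1}
The module $H_i(\fn,\pi)$ is a direct sum of modules $\sigma_w\otimes\tau$ with $w\in W^L$, and
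\[
m_i(w,\tau)=\dim H^{d-i}(Z_w)_\tau.
\]
Moreover $\dim\Hom_{\mathfrak{g},K}(\pi,I(w,\tau))=m_0(w,\tau)$, and $\pi$ embeds in no other minimal principal series.
\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be the quotient of the enveloping algebra of $\mathfrak{g}$ defined by the infinitesimal character of $\pi$. It is free over the enveloping algebra of $\fu$, and by regularity $\mathcal{U}/\mathcal{U}\fu=\bigoplus_{w\in W}M_w$. Give $M_w$ the action of $B$ which integrates that of $\mathfrak{b}$. Poincar\'e duality $H_i(\fu,\pi)=H^{\nu-i}(\fu,\pi)\otimes\bigwedge^\nu\fu$ then yields an isomorphism of $(\ft,S)$-modules
\[
H_i(\fu,\pi)\cong\bigoplus_{w\in W}\Ext_{\mathcal{U}}^{\nu-i}(M_w,\pi)\otimes\CC_{\mu_w},
\]
where $\ft$ acts trivially on the Ext groups. Write $\ell=\ell(w)$. Since $Z_w$ is smooth of codimension $\nu-\ell$ in $Q$, we have $j_w^!\CC_Q=\CC_{Z_w}[2\ell-2\nu]$. Therefore
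\[
\Ext_{\mathcal{U}}^{\nu-i}(M_w,\pi)=\Hom\big(j_{w!}\CC[\ell],\CC_Q[2\nu-c-i]\big)=H^{d-i}(Z_w).
\]
These identifications respect the action of $S\subset B\cap K$. Indeed, $B$ and $K$ are connected, so the equivariant structures on the two perverse sheaves are the canonical ones.

The finite-dimensional $(\fl,M)$-modules $H_i(\fn,\pi)$ are semisimple, by the Casselman--Osborne theorem and regularity. By Section \ref{S2.1}, an irreducible constituent is irreducible over $\fl$ and is determined by the action of $(\ft,S)$ on its lowest weight line. Consider the Hochschild--Serre spectral sequence
\[
H_p(\fu\cap\fl,H_i(\fn,\pi))\Rightarrow H_{p+i}(\fu,\pi).
\]
By Kostant's theorem, a weight $\mu$ occurring on the left has $\mu-\rho$ antidominant for $\fl$ if and only if $p=0$. Hence the lowest weight space of $H_i(\fn,\pi)$ is $\bigoplus_{w\in W^L}H_i(\fu,\pi)_{\mu_w}$. This proves the first assertion. The second is Frobenius reciprocity \cite{HS}:
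\[
\Hom_{\mathfrak{g},K}(\pi,\mathrm{Ind}_{P_0}^{G_0}\sigma)=\Hom_{\fl,M}(H_0(\fn,\pi),\sigma).\qedhere
\]
\end{proof}

\subsection{Compactifications}
\label{S2.4}

Suppose we are given graded vector spaces $V_I$ for $I\subset[\ell]$, and commuting maps $V_I\to V_{I\setminus\{j\}}$ which all have the same degree. With the usual alternating signs they form a complex $V_\bullet$ whose $p$-th term is $\bigoplus_{|I|=p}V_I$. By $H_p(V_\bullet)^k$ we mean the classes represented by elements of degree $k$ in this term.

For a word $v=(t_1,\ldots,t_k)$ in the simple reflections, let
\[
\cP(v,Q)=\{(x_0,\ldots,x_k)\in X^k\times Q:\ \pr_{t_j}(x_{j-1})=\pr_{t_j}(x_j)\mbox{ for all }j\}.
\]
This is a tower of $\mathbb{P}^1$-bundles over $Q$. By the Leray--Hirsch theorem and the surjectivity of $R\to H^*(Q)$, its cohomology ring is generated by the classes $x_j^*\mu$ with $\mu\in\ft^*$.

Take for $v$ the reduced word $(s_1,\ldots,s_\ell)$ of $w$. The divisors $\{x_{j-1}=x_j\}$ cross normally. Let $\cP_I$ be their intersection over $j\in I$. Then $\cP_I\cong\cP(v_I,Q)$, where $v_I$ is obtained by deleting the letters indexed by $I$. Let $Y_I$ be the fiber of $x_0:\cP_I\to X$ over $o$.

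Over $\cO_{\max}$ all these maps are $K$-homogeneous fiber bundles. Thus $Y_I$ is a smooth projective $S$-variety, empty or of pure dimension $d-|I|$, and the divisors $Y_{\{j\}}\subset Y_\emptyset$ cross normally. As the word is reduced, $x_\ell$ identifies the complement of these divisors with $Z_w$. The Gysin maps define a complex $H^*(Y_\bullet)$, which is the first page of the weight spectral sequence of $Z_w$. This sequence is $S$-equivariant and degenerates at the second page \cite[3.2.13]{De}. By Lemma \ref{L1} we obtain
\begin{equation}
\label{weight}
m_i(w,\tau)=\sum_{p\geq0}\dim H_p\big(H^*(Y_\bullet)_\tau\big)^{d-i-p}.
\end{equation}

\section{Multiplicities of embeddings}
\label{S3}

Sections \ref{S3.1} and \ref{S3.2} give algebraic models for the complex in (\ref{weight}). The proofs are postponed to Section \ref{S3.4}.

\subsection{The trivial character}
\label{S3.1}

Recall the complex $\cA_\bullet$ from Section \ref{S1}.

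\begin{proposition}
\label{P1}
\begin{itemize}
\item[\rm (a)] An element $f_Q$ exists, and the ideals $\cA_I$ do not depend on its choice.
\item[\rm (b)] For all $w\in W^L$ and $i\geq0$,
\[
m_i(w,1)=\sum_{p\geq0}\dim H_p(\cA_\bullet)^{\ell+c+p-i}.
\]
\item[\rm (c)] If the center of $G$ maps onto $\Sigma$, then $m_i(w,\tau)=0$ for $\tau\neq1$.
\end{itemize}
\end{proposition}

The hypothesis in (c) says that $M$ has connected image in the adjoint group. This holds for the real forms listed in Theorem \ref{main}\,(a).

\begin{example}
Let $G_0=\mathrm{SU}(2,1)$ and $\Phi_Q=\{\pm(\alpha_1+\alpha_2)\}$. Then $c=2$, and we can take for $f_Q$ the product of the fundamental weights. For both elements of length $2$ we find $\kappa=\xi_1\xi_2$, which gives one embedding each. For the longest element,
\[
\xi_1^2=0,\quad \xi_2^2=-\xi_1\xi_2,\quad \xi_3^2=(\xi_1-\xi_2)\xi_3,\quad \kappa=(\xi_1+\xi_2)\xi_3.
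\]
Thus $\xi_1\kappa=\xi_3\kappa=\xi_1\xi_2\xi_3$ and $\xi_2\kappa=0$. In degree $6$ the complex is a surjection $\CC^2\to\CC$, and its kernel gives one more embedding. We recover the three known embeddings of the nonholomorphic discrete series \cite{BS}.
\end{example}

\subsection{Arbitrary characters}
\label{S3.2}

For a word $v=(t_1,\ldots,t_k)$ and a closed orbit $Q'$, set
\[
\BB(v,Q')=R\otimes_{R^{t_1}}R\otimes_{R^{t_2}}\cdots\otimes_{R^{t_k}}R.
\]
This is a graded $R\otimes\Lambda$-module, where $R$ acts on the first factor and $\Lambda$ acts on the last one through $\iota_{Q'}$. By $\Hom^k$ we denote module maps of degree $k$.

Put $\BB_I=\BB(v_I,Q)$. For $j\in I$, the bimodule map
\[
R\to R\otimes_{R^{s_j}}R,\qquad 1\mapsto\tfrac12(\beta_j\otimes1+1\otimes\beta_j),
\]
reinserts the $j$-th letter and gives a map $\BB_I\to\BB_{I\setminus\{j\}}$ of degree $2$.

\begin{definition}
An indecomposable graded summand $\DD$ of some $\BB(v,Q')$ with $v$ of length $c$ is \emph{generic} if no shift of $\DD$ is a summand of a module $\BB(v',Q'')$ with $v'$ of length less than $c$. In this case $J(\DD)$ is the set of real simple roots $\alpha$ for which $R\otimes_{R^{s_\alpha}}\DD$ is a direct sum of shifts of $\DD$. For a character $\tau$ of $\Sigma$, let $J(\tau)$ be the set of real simple roots $\alpha$ with $\tau(\alpha^\vee(-1))=1$.
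\end{definition}

\begin{proposition}
\label{P2}
\begin{itemize}
\item[\rm (a)] For every $\tau$ there is, up to isomorphism, at most one generic module $\DD_\tau$ with $J(\DD_\tau)=J(\tau)$.
\item[\rm (b)] Put $\DD_\tau=0$ if there is none, and define a graded vector space $V_\tau(\BB)$ by
\[
V_\tau(\BB)^k=\Hom^k(\DD_\tau,\BB)\big/\{f:\ gf=0\mbox{ for all }g\in\Hom^{-k}(\BB,\DD_\tau)\}.
\]
Then, for all $w\in W^L$ and $i\geq0$,
\[
m_i(w,\tau)=\sum_{p\geq0}\dim H_p(V_\tau(\BB_\bullet))^{\ell-c-p-i}.
\]
\end{itemize}
\end{proposition}

\subsection{Remarks}

\begin{remark}
Both formulas involve only finite-dimensional linear algebra, and neither involves $\lambda$. The second is less explicit than the first. To find $\DD_\tau$ one has to decompose the finitely many modules $\BB(v,Q')$ with $v$ of length at most $c$, that is, to find primitive idempotents in their algebras of endomorphisms of degree $0$.
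\end{remark}

\begin{remark}
Up to shifts, $\BB_\bullet$ is a Rouquier complex \cite{Ro} with one of its two actions restricted to $\Lambda$. The general relation between $K$-equivariant sheaves and complexes of bimodules is developed in \cite{BV,SVW}.
\end{remark}

\subsection{Proofs}
\label{S3.4}

\begin{proof}[Proof of Proposition \ref{P1}]
(a) Take leading terms in the Weyl dimension formulas for $G$ and $K$. This shows that the polynomials $\int_X\mu^\nu$ and $\int_Q\mu^{\nu-c}$ in $\mu\in\ft^*$ are nonzero multiples of $\prod_{\alpha\in\Phi^+}\alpha^\vee$ and $\prod_{\alpha\in\Phi^+\cap\Phi_Q}\alpha^\vee$, respectively. Differentiating $\int_X\mu^\nu/\nu!$ by $f\in\mathrm{Sym}^c(\ft^*)$ gives $\int_Xf\mu^{\nu-c}/(\nu-c)!$, and the powers $\mu^{\nu-c}$ span $H^{2\nu-2c}(X)$. By Poincar\'e duality, the condition on $f_Q$ thus says that its image in $H^*(X)$ is a nonzero multiple of $[Q]$. In particular $f_Q$ exists.

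Let $D$ be the Bott--Samelson variety of sequences $(x_0=o,x_1,\ldots,x_\ell)$ with $\pr_{s_j}(x_{j-1})=\pr_{s_j}(x_j)$ for all $j$. Let $D_I\subset D$ be defined by $x_{j-1}=x_j$ for $j\in I$, and put $\xi_j=[D_{\{j\}}]$. The divisor $D_{\{j\}}$ comes from a section of the $j$-th $\mathbb{P}^1$-bundle, with normal bundle $x_{j-1}^*\mathcal{L}(\beta_j)$. Restricting to this section and to a fiber, we get
\begin{equation}
\label{BS}
x_j^*\mu=x_{j-1}^*(s_j\mu)+\langle\mu,\beta_j^\vee\rangle\,\xi_j,\qquad \xi_j^2=\xi_j\cdot x_{j-1}^*\beta_j.
\end{equation}
Iteration gives the classical presentation $H^*(D)=\cA$ \cite{Dem}, and identifies $x_\ell^*$ with the map (\ref{phi}). Hence $\kappa$ is a nonzero multiple of $x_\ell^*[Q]$, which proves (a).

(b) We have $Y_I=D_I\cap x_\ell^{-1}(Q)$. The map $x_\ell:D_I\to X$ is $B$-equivariant, hence transversal to $Q$. Therefore the class $[Y_I]\in\cA$ generates the ideal $\cA_I$.

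We claim that the restriction $r_I:\cA\to H^*(Y_I)$ has image $H^*(Y_I)^\Sigma$. The image consists of invariants, since $S$ acts on $D$ through the connected group $B$. Conversely, by (i), the space $H^*(Y_I)^\Sigma$ is the space of monodromy invariants of the smooth projective family $x_0^{-1}(\cO_{\max})\to\cO_{\max}$. The variety $\cP_I$ is a smooth compactification of its total space. By the theorem of the fixed part \cite[4.1.1]{De}, every invariant is the restriction of a class on $\cP_I$. The ring $H^*(\cP_I)$ is generated by the classes $x_j^*\mu$, and their restrictions to $Y_I$ extend to $D$. The claim follows.

The Poincar\'e pairing on $H^*(Y_I)$ is $\Sigma$-invariant, so it remains nondegenerate on $H^*(Y_I)^\Sigma$. For $a\in\cA$ we deduce
\[
r_I(a)=0\iff\int_Dab\,[Y_I]=0\ \mbox{ for all }b\in\cA\iff a\,[Y_I]=0.
\]
The Gysin map $H^*(Y_I)\to\cA$ sends $r_I(a)$ to $a\,[Y_I]$. It therefore restricts to an isomorphism
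\[
H^*(Y_I)^\Sigma\stackrel{\sim}{\longrightarrow}\cA_I,
\]
which raises degrees by $2c+2|I|$. By functoriality, the Gysin map of $Y_I\subset Y_{I\setminus\{j\}}$ becomes the inclusion $\cA_I\subset\cA_{I\setminus\{j\}}$. For $|I|=p$, the degree $d-i-p$ becomes $\ell+c+p-i$. Now apply (\ref{weight}).

(c) The center of $G$ lies in $T\cap T_c\subset S$ and acts trivially on $X$. Under the hypothesis, $\Sigma$ thus acts trivially on $H^*(Z_w)$, and Lemma \ref{L1} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\cC(v,Q')$ be the derived direct image of the constant sheaf under $x_0:\cP(v,Q')\to X$, viewed in the $K$-equivariant derived category. By the decomposition theorem it is a sum of shifts of complexes $\IC(\cO,\cE)$. Here $\cE$ is an equivariant local system of rank one on an orbit $\cO$, and we normalize $\IC(\cO,\cE)$ to restrict to $\cE$ in degree $0$.

Adding a letter $s$ at the beginning of $v$ amounts to applying $\Theta_s=\pr_s^*\pr_{s*}$. For any equivariant complex $\cC$, the Leray--Hirsch theorem gives
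\begin{equation}
\label{theta}
H_K^*(\Theta_s\cC)=R\otimes_{R^s}H_K^*(\cC).
\end{equation}
In particular $H_K^*(\cC(v,Q'))=\BB(v,Q')$. We use the main theorem of \cite{LR} (see also \cite{BV}): for connected $K$, the functor $H_K^*$ to graded $R\otimes\Lambda$-modules is fully faithful on sums of shifts of summands of the complexes $\cC(v,Q')$.

Write $\IC_\tau=\IC(\cO_{\max},\cE_\tau)$. We first establish three claims.

\medskip\noindent
{\it Claim 1: If $H_K^*(\IC(\cO,\cE))\neq0$, then $\IC(\cO,\cE)$ is a summand of some $\cC(v,Q')$ with $v$ of length $\dim\cO-\dim Q$.}

We argue by induction on $\dim\cO$. If $\cO$ is closed, then $\cE$ is trivial and we take the empty word. Otherwise, consider the reflections $s$ for which $\cO$ is a proper open subset of $\pr_s^{-1}\pr_s(\cO)$. By (ii) there is at least one.

Suppose that $\cE$ is nonconstant on the fibers of $\pr_s|_\cO$ for every such $s$. Then $\cE$ is cuspidal in the sense of Mars and Springer, and hence clean: $\IC(\cO,\cE)$ is the extension of $\cE$ by zero (\cite[7.4.1]{MS}; see also \cite{Vi}). A nontrivial local system of rank one on $\CC^*$ has no compactly supported cohomology. Thus $\pr_{s*}\IC(\cO,\cE)=0$, contrary to the assumption.

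So for some such $s$ we have $\cE=\pr_s^*\cE_0$, with $\cE_0$ an equivariant local system on $\pr_s(\cO)$. Choose another orbit $\cO'\subset\pr_s^{-1}\pr_s(\cO)$, and let $\cE'$ be the pullback of $\cE_0$ to $\cO'$. As $\cO'\to\pr_s(\cO)$ is a finite covering, the decomposition theorem shows that $\IC(\pr_s(\cO),\cE_0)$ is a summand of $\pr_{s*}\IC(\cO',\cE')$. Hence $\IC(\cO,\cE)$ is a summand of $\Theta_s\IC(\cO',\cE')$. By (\ref{theta}) we have $H_K^*(\IC(\cO',\cE'))\neq0$. Since $\dim\cO'=\dim\cO-1$, the induction hypothesis proves the claim.

\medskip\noindent
{\it Claim 2: The generic modules are exactly the nonzero modules $H_K^*(\IC_\tau)$, and for these $J(H_K^*(\IC_\tau))=J(\tau)$.}

If $v$ has length less than $c$, then $\dim\cP(v,Q')<\dim X$, and no summand of $\cC(v,Q')$ has full support. If $v$ has length $c$, then the fibers over $\cO_{\max}$ are finite, so the simple summands with full support are unshifted complexes $\IC_\tau$. The first assertion now follows from Claim 1 and full faithfulness.

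Let $\alpha$ be a real simple root and $s=s_\alpha$. If $\alpha\in J(\tau)$, then by (iii) the complex $\IC_\tau$ is a pullback under $\pr_s$, whence $\Theta_s\IC_\tau=\IC_\tau\oplus\IC_\tau[-2]$. If $\alpha\notin J(\tau)$, then $\Theta_s\IC_\tau$ vanishes on $\cO_{\max}$. Indeed, the restriction of $\IC_\tau$ to a general fiber of $\pr_s$ is the extension by zero of a nontrivial local system on $\CC^*$. Together with (\ref{theta}), this gives the second assertion.

\medskip\noindent
{\it Claim 3: The set $J(\tau)$ determines $\tau$.}

It suffices to show that $\tau=1$ if $J(\tau)$ contains all real simple roots. By (ii), each orbit of codimension one is met transversally by the general fibers of some $\pr_s$. By (iii), the monodromy of $\cE_\tau$ around this orbit is trivial. Thus $\cE_\tau$ extends to the complement of a closed subvariety of codimension at least two in $X$. This complement is simply connected, so $\tau=1$ by (i).

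\medskip
Claims 2 and 3 prove (a), and show that $\DD_\tau=H_K^*(\IC_\tau)$ for every $\tau$.

For (b), put $\cC_I=\cC(v_I,Q)$. Its stalk at $o$ has cohomology $H^*(Y_I)$. If $\DD_\tau=0$, then no shift of $\IC_\tau$ is a summand of $\cC_I$, so $H^*(Y_I)_\tau=0=V_\tau(\BB_I)$. Otherwise, full faithfulness and passage to the stalk give a map
\[
\Hom^k(\DD_\tau,\BB_I)=\Hom(\IC_\tau,\cC_I[k])\to H^k(Y_I)_\tau.
\]
The target is the sum of the stalks of the summands $\IC_\tau$ of $\cC_I[k]$. Hence the map is surjective. If $f$ has nonzero image, then $gf\neq0$ for the projection $g$ onto one of these summands. If $f$ has image zero, then $gf=0$ for every $g$, because $gf$ is a scalar endomorphism of $\IC_\tau$ which vanishes at $o$. Consequently
\[
V_\tau(\BB_I)\cong H^*(Y_I)_\tau,
\]
naturally with respect to morphisms of complexes.

Finally, the first identity in (\ref{BS}) holds $G$-equivariantly on the fiber square of $\pr_{s_j}$. For $\mu=\beta_j$ it says that the diagonal has class $\frac12(\beta_j\otimes1+1\otimes\beta_j)$. Thus $\BB_I\to\BB_{I\setminus\{j\}}$ is induced by the Gysin morphism $\cC_I\to\cC_{I\setminus\{j\}}[2]$. The stalk of this morphism at $o$ is the Gysin map of $Y_I\subset Y_{I\setminus\{j\}}$. The complexes $V_\tau(\BB_\bullet)$ and $H^*(Y_\bullet)_\tau$ are therefore isomorphic, and (\ref{weight}) completes the proof.
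\end{proof}

\section{Embeddings for the groups $\mathrm{SU}(n,n)$}
\label{S4}

Here $G_0=\mathrm{SU}(n,n)$, and $K$ is the stabilizer in $\mathrm{SL}_{2n}(\CC)$ of both summands of $\CC^n\oplus\CC^n$. We have $L=T$ and $W^L=W=\mathfrak{S}_{2n}$. The two propositions below are proved in Section \ref{S4.3}.

\subsection{Generalized Verma modules}
\label{S4.1}

Let $a=(a_1,\ldots,a_r)$ be a composition of $n$. Let $X_a$ be the variety of flags $0=F_0\subset\cdots\subset F_r=\CC^n$ with $\dim F_i/F_{i-1}=a_i$. A word $x=x_1\cdots x_n$ has \emph{content} $a$ if each $i\in[r]$ occurs $a_i$ times in it. Such a word defines the flag $F_i=\langle e_k:x_k\leq i\rangle$. Let $\Omega_x$ and $\Omega^x$ be the orbits of this flag under the upper and lower triangular groups, respectively. The number $\inv(x)$ of inversions of $x$ is the dimension of $\Omega_x$ and the codimension of $\Omega^x$. Set
\[
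Z(x,y)=\Omega^x\cap\Omega_y.
\]

Perverse sheaves on $X_a$ which are constructible along the cells $\Omega_x$ form a category equivalent to the principal block of the corresponding parabolic category $\cO$ of $\mathfrak{sl}_n$ \cite[\S3.5]{BGS}. The generalized Verma modules $\Delta(x)$ of this block correspond to the extensions by zero of $\CC_{\Omega_x}[\inv(x)]$.

Closed $K$-orbits in $X$ are indexed by sequences of $n$ signs $+$ and $n$ signs $-$. The orbit consists of the flags whose members are sums of subspaces of the two summands, with the $k$-th step taken in the summand indicated by the $k$-th sign. Let $Q_a$ correspond to
\[
+^{a_1}\,-^{a_1}\,+^{a_2}\,-^{a_2}\cdots+^{a_r}\,-^{a_r}.
\]
For words $x,y$ of content $a$, define $w(x,y)\in\mathfrak{S}_{2n}$ in one-line notation as follows. For $i=1,\ldots,r$ in turn, list first the numbers $2n+1-k$ with $x_k=i$, and then the numbers $k$ with $y_k=i$, each group in increasing order.

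\begin{proposition}
\label{P3}
The variety $Q_a\cap C_{w(x,y)}$ is isomorphic to $Z(x,y)$. For every dominant integral $\lambda$,
\[
\dim\Hom_{\mathfrak{g},K}\big(\pi(Q_a,\lambda),I(w(x,y),1)\big)=\dim\Hom_{\mathfrak{sl}_n}(\Delta(x),\Delta(y)),
\]
and both numbers equal $\dim H_c^{\inv(y)-\inv(x)}(Z(x,y))$.
\end{proposition}

\subsection{A multiple embedding}
\label{S4.2}

\begin{proposition}
\label{P4}
Let $a=(1,1,2,1,1)$, $x=231534$, and $y=534231$. Then $Z(x,y)$ has dimension $8$, and $\dim H_c^8(Z(x,y))\geq2$.
\end{proposition}

Thus the discrete series of $\mathrm{SU}(6,6)$ with signs ${+}{-}{+}{-}{+}{+}{-}{-}{+}{-}{+}{-}$ has at least two linearly independent embeddings in $I(w,1)$, where
\[
w=(10,6,12,4,8,11,2,5,7,3,9,1).
\]

\subsection{Proofs}
\label{S4.3}

\begin{proof}[Proof of Proposition \ref{P3}]
Put $E'_k=\langle e_1,\ldots,e_k\rangle$ and $E''_k=\langle e_n,\ldots,e_{n+1-k}\rangle$. Define a complete flag $E$ in $\CC^n\oplus\CC^n$ by
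\[
E_k=\{(u,u):u\in E'_k\},\qquad E_{n+k}=\{(u,u'):u-u'\in E''_k\}\qquad(0\leq k\leq n).
\]
It is opposite to its image under $(u,u')\mapsto(u,-u')$, so it lies in the open $K$-orbit. We may therefore take $o=E$.

For a subspace $F$, let $\mathrm{j}_E(F)$ be the set of $k$ with $F\cap E_k\neq F\cap E_{k-1}$. Intersecting with $E_n$ and projecting to the quotient by $E_n$, we find, for $F^\pm\subset\CC^n$,
\begin{equation}
\label{jumps}
\mathrm{j}_E(F^+\oplus F^-)=\mathrm{j}_{E'}(F^+\cap F^-)\,\sqcup\,\big(n+\mathrm{j}_{E''}(F^++F^-)\big).
\end{equation}

Project $X$ to the variety of flags with steps $(a_1,a_1,\ldots,a_r,a_r)$. The permutation $w=w(x,y)$ increases on each block, so $C_w$ maps isomorphically onto a Schubert cell. The orbit $Q_a$ is the preimage of the copy of $X_a\times X_a$ formed by the flags
\[
\cdots\subset F_i^+\oplus F_{i-1}^-\subset F_i^+\oplus F_i^-\subset\cdots.
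\]
If such a flag lies in the image of $C_w$, then
\[
\mathrm{j}_E(F_i^+\oplus F_i^-)=\{k:y_k\leq i\}\sqcup\{2n+1-k:x_k\leq i\}\quad\mbox{for all }i.
\]
By (\ref{jumps}), these conditions say that $F^+=F^-$ and that this flag belongs to $Z(x,y)$. Formula (\ref{jumps}) shows that the conditions on $F_i^+\oplus F_{i-1}^-$ then hold automatically. This proves the first assertion.

By Lemma \ref{L1} and Poincar\'e duality, the multiplicity of the embedding is $\dim H_c^{\inv(y)-\inv(x)}(Z(x,y))$. To compute homomorphisms of generalized Verma modules, we argue as in the case of the full flag variety \cite[\S4.2]{RSW}. Let $\mathcal{M}$ be the extension by zero of $\CC_{\Omega_y}$, and let $j:\Omega_x\to X_a$ be the inclusion. By adjunction,
\[
\Hom(\Delta(x),\Delta(y))=H^{\inv(y)-\inv(x)}(\Omega_x,j^!\mathcal{M}).
\]
The cell $\Omega_x$ has a neighborhood $\Omega_x\times\Omega^x$ on which $\mathcal{M}$ is a pullback from the second factor. A one-parameter subgroup of the diagonal torus contracts $\Omega^x$ to its fixed point, so the costalk of $\mathcal{M}|_{\Omega^x}$ at that point is its compactly supported cohomology. Hence
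\[
H^*(\Omega_x,j^!\mathcal{M})=H_c^*(\Omega^x,\mathcal{M})=H_c^*(Z(x,y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
We have $\inv(x)=4$ and $\inv(y)=12$. For words $u,z$ of content $a$, let $r_{u,z}$ be the number of points of $Z(u,z)$ over $\mathbb{F}_q$, and put $t=q-1$. Suppose that $z_i>z_{i+1}$, and let a prime denote the exchange of the letters in positions $i$ and $i+1$. The recursion for parabolic $R$-polynomials \cite{Deo} reads
\[
r_{u,z}=\begin{cases}
r_{u',z'}&\mbox{if }u_i>u_{i+1},\\
q\,r_{u,z'}&\mbox{if }u_i=u_{i+1},\\
t\,r_{u,z'}+q\,r_{u',z'}&\mbox{if }u_i<u_{i+1}.
\end{cases}
\]
For $z=123345$, the number $r_{u,z}$ is $1$ if $u=z$ and $0$ otherwise. The word $y$ is sorted by successive exchanges at the descents
\[
1,2,3,2;\qquad 4,5;\qquad 4,3,4;\qquad 2,1,2.
\]
We follow the first argument of $r$ through these four groups. The first group transforms $x$ into the linear combination
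\begin{align*}
&t^3[213534]+qt^2[231534]+qt^2[312534]+q^2t[321534]\\
&\quad+qt^2[215334]+q^2t[251334]+q^2t[315234]+q^3[351234].
\end{align*}
After the second group, only words ending in $5$ can contribute. They give
\[
t^3[213345]+qt^2[231345]+qt^2[312345]+q^2t[321345].
\]
After the third group, only words ending in $345$ can contribute. The effect of this group is to multiply the first term by $qt^2+qt=q^2t$, and the other three by $t^3+qt$. The last group sorts the four words with coefficients $t^2,t,t,1$, respectively. Altogether
\[
r_{x,y}=q^2t^6+(t^3+qt)(2qt^3+q^2t)\equiv2q\pmod{q^2}.
\]

Write $Z=Z(x,y)$. By Katz's theorem \cite{Ka}, a polynomial point count equals the compactly supported Hodge--Deligne polynomial. The coefficient of $q$ therefore gives
\[
\sum_i(-1)^i\dim\mathrm{gr}^W_2H_c^i(Z)=2.
\]
The variety $Z$ is smooth and affine of dimension $8$, so $H_c^i(Z)=0$ for $i<8$. The weights of $H^k(Z)$ are at most $2k$. By Poincar\'e duality those of $H_c^i(Z)$ are at least $2i-16$, so weight $2$ does not occur for $i\geq10$. We conclude that
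\[
\dim\mathrm{gr}^W_2H_c^8(Z)=2+\dim\mathrm{gr}^W_2H_c^9(Z)\geq2.\qedhere
\]
\end{proof}

\section{Corollaries}
\label{S5}

The element $\kappa$ alone gives a vanishing test which is valid for all characters $\tau$.

\begin{corollary}
\label{C1}
Let $G_0$ be as in Section \ref{S2.1}, and let $w\in W^L$.
\begin{itemize}
\item[\rm (a)] If $\kappa=0$, in particular if $\ell(w)<c$, then $m_i(w,\tau)=0$ for all $i$ and $\tau$.
\item[\rm (b)] If $\ell(w)=c$ and $\kappa\neq0$, then $\pi$ embeds in $I(w,1)$ with multiplicity one.
\end{itemize}
\end{corollary}

\begin{proof}
Up to a nonzero scalar, $\kappa$ is the class of the projective subvariety $Y_\emptyset\subset D$. If it vanishes, then $Y_\emptyset$ and $Z_w$ are empty, and Lemma \ref{L1} gives (a). In case (b), the complex $\cA_\bullet$ reduces to the line $\CC\kappa$, of degree $2c$, in position $0$.
\end{proof}

For longer elements $w$, the multiplicities admit no bound independent of the group.

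\begin{corollary}
\label{C2}
For every $n\geq1$ and every dominant integral weight $\lambda$ of $\mathrm{SL}_{2n}(\CC)$, some discrete series $\pi(Q,\lambda)$ of $\mathrm{SU}(n,n)$ embeds in a minimal principal series with multiplicity at least $2^{\lfloor n/6\rfloor}$.
\end{corollary}

\begin{proof}
Let $k=\lfloor n/6\rfloor$, and let $a,x,y$ be as in Proposition \ref{P4}. Form a word $\tilde x$ by concatenating $k$ copies of $x$, with $5(j-1)$ added to all letters of the $j$-th copy, and then appending the letters $5k+1,\ldots,n-k$. Form $\tilde y$ from $y$ in the same way.

Consider the flags with $F_{5j}=E'_{6j}$ for $j\leq k$ and $F_{5k+j}=E'_{6k+j}$ for $j\leq n-6k$. They form a subvariety isomorphic to $X_a^k$. It is stable under the upper triangular group, so it contains $\Omega_{\tilde y}$. Products of cells in $X_a^k$ are orbits of block-diagonal triangular groups, and each contains one coordinate flag. Hence they are the intersections of $X_a^k$ with the cells of the ambient variety, for both the upper and the lower triangular group. It follows that $Z(\tilde x,\tilde y)\cong Z(x,y)^k$. The K\"unneth formula and Proposition \ref{P4} give
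\[
\dim H_c^{8k}(Z(\tilde x,\tilde y))\geq2^k,
\]
and Proposition \ref{P3} concludes the proof.
\end{proof}

\section*{Index of notation}

\begin{itemize}
\item[\S\ref{S1}:] $c$, $\beta_j$, $\gamma_j$, $R$, $f_Q$, $\kappa$, $\cA$, $\cA_I$
\item[\S\ref{S2.1}:] $K$, $L$, $M$, $S$, $\Sigma$, $W^L$, $\mu_w$, $\sigma_w$, $I(w,\tau)$
\item[\S\ref{S2.2}:] $X$, $o$, $\nu$, $C_w$, $\pr_s$, $\cO_{\max}$, $\cE_\tau$, $\Phi_Q$, $\Lambda$, $\iota_Q$, $\pi(Q,\lambda)$
\item[\S\ref{S2.3}:] $Z_w$, $d$, $m_i(w,\tau)$
\item[\S\ref{S2.4}:] $H_p(V_\bullet)^k$, $\cP(v,Q)$, $v_I$, $\cP_I$, $Y_I$
\item[\S\ref{S3.2}:] $\BB(v,Q)$, $\BB_I$, $J(\tau)$, $\DD_\tau$, $V_\tau$
\item[\S\ref{S4.1}:] $X_a$, $\Omega_x$, $\Omega^x$, $Z(x,y)$, $\Delta(x)$, $Q_a$, $w(x,y)$
\end{itemize}

\end{document}
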